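# Eight-Partitions in 3D from the Intermediate Value Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Basit, Ramesh, Tasinato, and Wagner proved that any mass distribution or finite point set in $\mathbb R^3$ can be eight-partitioned by three planes, two of which meet in a line of prescribed direction. Their proof uses equivariant maps, degrees, and the Borsuk–Ulam theorem. We give a short proof whose only topological tool is the intermediate value theorem.

The same idea simplifies their algorithm, which eight-partitions $n$ points with the normal of one plane prescribed. It also lowers the running time from $O^*(n^{7/3})$ to $O^*(n^2)$.

## 1 Introduction

A *mass distribution* is a finite Borel measure that vanishes on hyperplanes. We say that $r$ hyperplanes form a *$2^r$-partition* of a mass distribution, or of a finite point set, if each of the open orthants they define holds at most a $2^{-r}$ fraction of it. For a mass distribution, all these fractions then equal $2^{-r}$.

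Grünbaum [6] asked whether every mass distribution in $\mathbb R^d$ has a $2^d$-partition. The answer is negative for $d\ge5$ by Avis [2], and for $d=4$ by a recent preprint of Soberón [10]. For $d=3$ it is positive, even when the normal of one plane is prescribed, as shown by Hadwiger [7] and by Yao, Dobkin, Edelsbrunner, and Paterson [12]. Aronov et al. showed that one may prescribe the direction of an intersection line instead.

**Theorem 1.1** ([1]). *For every mass distribution or finite point set in $\mathbb R^3$ and every $v\in\mathbb S^2$, there is an eight-partition $(H_1,H_2,H_3)$ such that $H_1\cap H_2$ is a line with oriented direction $v$.*

The only earlier proof we know is the one in [1]. It uses a planar lemma of Blagojević and Karasev to build a $(\mathbb Z_4\times\mathbb Z_2)$-equivariant map $\mathbb S^1\times\mathbb S^3\to\mathbb R^4$. It then finds a zero of this map by a degree computation and the Borsuk–Ulam theorem.

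Our proof replaces the third plane by *two parallel planes*, each of which must bisect two opposite quadrants of $(H_1,H_2)$. By monotonicity of medians, there is exactly one such pair. Turning the four-partition $(H_1,H_2)$ by one quadrant exchanges the two parallel planes, so at some moment they coincide.

The quarter turn is also used in [1], and goes back to the classical proof that two perpendicular lines four-partition a planar region [5]. Uniqueness of the common bisector of separated sets is also well known [3, 8]. The closest idea we know to the parallel planes is due to Musin [9]. For the volume of a convex polytope, he uses the Gale–Nikaidô theorem to show that a four-partitioning pair extends uniquely to a triple in which every pair four-partitions. That is a different weakening of the conditions on $H_3$.

The second result of [1] is algorithmic. It computes an eight-partition of $n$ points, with one normal prescribed, in time $O^*(nh_2(n))=O^*(n^{7/3})$. Here $h_2(n)$ is the maximum number of halving lines of $n$ points in the plane, and $O^*$ hides polylogarithmic factors. Our parallel planes give a better bound.

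**Theorem 1.2** (Algorithm). *Given $n$ points in general position in $\mathbb R^3$ and $v\in\mathbb S^2$, an eight-partition in which $H_1$ has normal $v$ can be computed deterministically in time $O^*(n^2)$.*

Tóth [11] showed that $h_2(n)\ge ne^{\Omega(\sqrt{\log n})}$. Hence Theorem 1.2 implies the bound of [1], and answers the question raised there of whether time $o(nh_2(n))$ is possible.

We keep the framework of [1], which follows Hadwiger: a binary search, guided by winding numbers, over pairs of planes that bisect both sides of $H_1$. The difference is that we obtain each winding number from a few values, without tracing the curve of bisecting planes. So we need neither bounds on levels in arrangements nor dynamic data structures. We have not tried to get below quadratic time.

Theorem 1.1 is proved in Section 2, with a routine limit argument in Appendix A. Theorem 1.2 is proved in Section 3.

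## 2 The topological result

### 2.1 Notation and preliminaries

"Increasing" and "decreasing" are meant strictly. We take medians over sets $A\subseteq\mathbb R^3$ of two kinds:

- **(C)** $A$ is a nonempty intersection of finitely many open half-spaces, measured by a mass distribution $\mu$ with an everywhere positive density.
- **(D)** $A$ consists of an odd number of points, measured by counting.

For a nonconstant affine function $f$, let $\operatorname{med}_A f$ be the number $c$ such that the plane $f=c$ bisects $A$. In case (D) this is the middle value of $f$. In case (C) it is unique because the slab between two medians would cut a nonempty open null set out of $A$.

**Observation 2.1.**

1. *Let $F(p,t)$ be continuous, negative for $t<t(p)$, and positive for $t>t(p)$. Then $t(p)$ is continuous in $p$.*
2. *$\operatorname{med}_A f$ is continuous in $f$ and, in case (C), jointly in $f$ and the half-spaces defining $A$.*
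3. *Let $f,h$ be affine functions with independent gradients. The map $\lambda\mapsto\operatorname{med}_A(f+\lambda h)$ is an increasing bijection of $\mathbb R$ if $h>0$ on $A$, and a decreasing bijection if $h<0$ on $A$.*

*Proof.* For (1), the inequalities $F(p,t(p_0)-\varepsilon)<0<F(p,t(p_0)+\varepsilon)$ hold at $p_0$, hence near $p_0$.

Parts (2) and (3) are clear in case (D), so consider case (C). Since planes are null, $\mu(A\cap\{f<c\})-\mu(A)/2$ is continuous in all the data by dominated convergence. Thus (1) gives (2).

For (3), we may assume $h>0$. Let $c=\operatorname{med}_A(f+\lambda h)$ and $\lambda'>\lambda$. The set $A\cap\{f+\lambda'h>c\}$ contains the half $A\cap\{f+\lambda h>c\}$, and also a neighborhood of any point of $A$ on the bisecting plane. So it has more than half the mass of $A$, and the median has increased. The median is unbounded in both directions because, for each fixed $c$, the mass of $A\cap\{f+\lambda h>c\}$ tends to $\mu(A)$ as $\lambda\to\infty$ and to $0$ as $\lambda\to-\infty$. ∎

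**Observation 2.2** (Separated sets). *Let $u,y$ be affine functions with independent gradients, and let $A\subseteq\{y>0\}$ and $B\subseteq\{y<0\}$ be of kind (C) or (D). There is exactly one pair $(b,c)$ such that the plane $u+by-c=0$ bisects both $A$ and $B$. It depends continuously on the data.*

*Proof.* The function $\operatorname{med}_A(u+by)-\operatorname{med}_B(u+by)$ is an increasing bijection of $b\in\mathbb R$. Its zero is continuous by Observation 2.1. ∎

### 2.2 The main topological result

The following lemma produces the two parallel planes.

**Lemma 2.3** (Parallel cuts). *Let $x,y,z$ be affine coordinates. Let $Q_1,Q_2,Q_3,Q_4$ be sets of kind (C) or (D) on which $(x,y)$ has signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$, respectively. Put*
$$m_i(a,b)=\operatorname{med}_{Q_i}(z+ax+by).$$
*There is exactly one pair $(a,b)$ with $m_1=m_3$ and $m_2=m_4$. It depends continuously on the data.*

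*Proof.* Let $U=m_1-m_3$ and $V=m_4-m_2$. By Observation 2.1(3), both are bijections of $\mathbb R$ in each variable separately, and

- $U$ increases in $a$ and increases in $b$;
- $V$ increases in $a$ and decreases in $b$.

So the equation $U=0$ defines a decreasing function $b=\beta(a)$, and therefore
$$W(a):=V(a,\beta(a))$$
is increasing. Both $\beta$ and $W$ are continuous in $a$ and the data, by Observation 2.1.

For $a>0$ we have $W(a)>V(a,\beta(0))$, which tends to $+\infty$ as $a\to\infty$. Symmetrically, $W(a)\to-\infty$ as $a\to-\infty$. Thus $W$ has exactly one zero, and this zero is continuous in the data by Observation 2.1(1). ∎

*Proof of Theorem 1.1.* By Appendix A, it suffices to treat a mass distribution $\mu$ with an everywhere positive density. Take orthonormal coordinates $\xi,\eta,z$ with $v$ in the $z$-direction, and write $u_\theta=\xi\cos\theta+\eta\sin\theta$.

**Step 1: Turning a four-partition.** For $\theta\in\mathbb R$, put
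$$y_\theta=u_{\theta+\pi/2}-\operatorname{med}_{\mathbb R^3}u_{\theta+\pi/2}.$$
By Observation 2.2, there is a unique function $x_\theta=u_\theta+by_\theta-c$ whose zero plane bisects both sides of $y_\theta=0$. The planes $x_\theta=0$ and $y_\theta=0$ four-partition $\mu$ and meet in a line parallel to $v$. The coordinates $(x_\theta,y_\theta,z)$ vary continuously with $\theta$ and always have the orientation of $(\xi,\eta,z)$. Number the open quadrants $Q_1(\theta),\dots,Q_4(\theta)$ as in Lemma 2.3.

Choose $\theta'$ so that the gradient of $y_{\theta'}$ is a positive multiple of that of $-x_0$. Since $x_0=0$ bisects $\mu$, the function $y_{\theta'}$ itself is a positive multiple of $-x_0$. The plane $y_0=0$ bisects both sides of $x_0=0$, so uniqueness makes $x_{\theta'}$ a multiple of $y_0$. This multiple is positive, because $(y_0,-x_0,z)$ has the same orientation as $(x_0,y_0,z)$. Hence
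$$Q_i(\theta')=Q_{i+1}(0)\qquad(\text{indices mod }4).\tag{1}$$

**Step 2: Closing the gap.** By Lemma 2.3, there is an affine function $f_\theta$ with $z$-coefficient $1$ whose medians agree on $Q_1(\theta),Q_3(\theta)$ and agree on $Q_2(\theta),Q_4(\theta)$. It is unique up to an additive constant, and the gap
$$g(\theta)=\operatorname{med}_{Q_1(\theta)}f_\theta-\operatorname{med}_{Q_2(\theta)}f_\theta$$
is continuous in $\theta$.

By (1), the conditions defining $f_{\theta'}$ and $f_0$ are the same, with the two pairs of opposite quadrants exchanged. So $g(\theta')=-g(0)$, and by the intermediate value theorem $g(\theta)=0$ for some $\theta$.

For this $\theta$, the function $f_\theta$ has the same median $c$ on all four quadrants. The planes $x_\theta=0$, $y_\theta=0$, and $f_\theta=c$ therefore eight-partition $\mu$. Reversing the orientation of the second plane if necessary gives the intersection line the oriented direction $v$. ∎

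## 3 The algorithm

We work in the real RAM and store angles as direction vectors. *General position* means that no four points are coplanar and no two lie on a plane normal to $v$. Besides sorting, we use one standard tool.

**Fact 3.1** (Slope selection [4]). *Given $N$ points in the plane with distinct abscissae and a rank $r$, the $r$-th smallest of the $\binom N2$ slopes they determine can be found deterministically in time $O(N\log N)$.*

Slopes are counted with multiplicity; ties can be broken by symbolic perturbation.

Let $k=\lfloor n/8\rfloor$. Add at most seven points in general position (symbolically, far out on the moment curve), so that there are $8k+7$ points. We must leave at most $k$ in each open octant.

Take coordinates $\xi,\eta,y$ such that $H_1=\{y=0\}$ has normal $v$ and passes through the median point. Let $R$ (red) and $B$ (blue) be the sets of $4k+3$ points with $y>0$ and $y<0$, respectively.

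With $u_\theta$ as before, Observation 2.2 gives a unique function $h_\theta=u_\theta+by-c$ whose zero plane bisects $R$ and $B$. It is continuous in $\theta$, satisfies $h_{\theta+\pi}=-h_\theta$, and vanishes on at least one point of each color.

Any cut given by Observation 2.2 for finite sets can be computed in time $O(n^2\log n)$. Indeed, $b$ is one of the $O(n^2)$ values at which $u+by$ agrees on a point of $A$ and a point of $B$. We sort these values and use binary search.

**Critical angles.** Let $S$ be the set of the $O(n^2)$ points where red–blue segments cross $H_1$. These crossings are distinct by general position. After a small rotation we may assume that their $\xi$-coordinates are distinct.

Call $\theta$ *critical* if $u_\theta$ agrees on two points of $S$. If $h_\theta$ vanishes on three points of $R\cup B$, then it vanishes on two points of $S$, so $\theta$ is critical. For noncritical $\theta$, the plane thus contains exactly one point of each color and has $2k+1$ of each color on either side. By continuity, the signs of $h_\theta$ on $R\cup B$ are constant on each open interval between consecutive critical angles.

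List the critical angles with multiplicity as $\dots\le\theta_0\le\theta_1\le\dots$, so that $\theta_{i+M}=\theta_i+\pi$ with $M=\binom{|S|}2$. Fix $s_i$ strictly between $\theta_i$ and the next larger critical angle, with $s_{i+M}=s_i+\pi$. Both $s_{i-1}$ and $s_i$ then lie in intervals adjacent to $\theta_i$.

We never build these lists. Given $i$, one slope selection finds $\theta_i$, and a binary search over ranks finds the next larger angle. So $s_i$ is available in time $O(n^2\log^2n)$.

**The sign functions.** Call an open quadrant of the planes $h_s=0$ and $h_t=0$ *heavy* if it contains more than $k$ red points. Let $X(s,t)$ be the sign of $h_sh_t$ on a heavy quadrant, or $0$ if there is none. This is well defined: two quadrants of opposite sign lie on the same side of one of the planes, and that side has at most $2k+1$ red points. Define $Y(s,t)$ in the same way for blue points. Our goal is to find $s,t$ with
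$$X(s,t)=Y(s,t)=0,$$
since then $H_1$, $h_s=0$, and $h_t=0$ form an eight-partition.

A color with at most two points on the two planes has at least $4k+1$ points in the quadrants, so its sign is nonzero. If $s$ is noncritical, this applies to at least one color. If $s$ and $t$ are both noncritical, it applies to both. Hence
$$\sigma(i,j):=\bigl(X(s_i,s_j),\,Y(s_i,s_j)\bigr)$$
is one of the four vectors $(\pm1,\pm1)$.

**Observation 3.2.**

1. *$\sigma(i,j)=\sigma(j,i)$, $\ \sigma(i,i)=(1,1)$, and $\sigma(i,j+M)=-\sigma(i,j)$.*
2. *$\sigma(i,j-1)$ and $\sigma(i,j)$ agree in at least one coordinate.*
3. *Unless $X(\theta_i,\theta_j)=Y(\theta_i,\theta_j)=0$, the four values of $\sigma$ on $\{i-1,i\}\times\{j-1,j\}$ share a coordinate.*

*Proof.* Part (1) follows from the definitions. A heavy quadrant stays heavy under small motions of the planes. So a nonzero value of $X$ or $Y$ persists when critical arguments are moved into adjacent intervals. Applying this at $(s_i,\theta_j)$ gives (2), and applying it at $(\theta_i,\theta_j)$ gives (3). ∎

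By (1) and (2), changing either index by one rotates $\sigma$ through $0$ or $\pm\pi/2$. Let $\rho(i,j)$ be the net number of counterclockwise quarter turns made by $\sigma(i,\cdot)$ as its second argument moves from $i$ to $j$. Put
$$D(i,j)=\rho(i,j)-\rho(j,i).$$

**Lemma 3.3.** *Indices $i,j$ with $X(\theta_i,\theta_j)=Y(\theta_i,\theta_j)=0$ exist, and can be found with $O(\log n)$ evaluations of $D$ on $\{0,\dots,M\}^2$.*

*Proof.* We use Observation 3.2(1). Symmetry gives $D(i,i)=D(i-1,i)=0$. The walk $\sigma(0,\cdot)$ goes from $(1,1)$ at $0$ to $(-1,-1)$ at $M$, so $\rho(0,M)\neq0$. Since $\sigma(M,\cdot)=-\sigma(0,\cdot)$, we have $\rho(M,0)=-\rho(0,M)$. Thus $D(0,M)\ne0=D(M,M)$.

A binary search now finds $i$ with $D(i-1,M)\ne D(i,M)$. The function $E(j)=D(i,j)-D(i-1,j)$ satisfies $E(i)=0\neq E(M)$. A second binary search finds $j$ with $E(j-1)\ne E(j)$.

Expanding the definitions shows that $E(j)-E(j-1)$ is the net number of quarter turns of $\sigma$ around the cycle
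$$(i-1,j-1)\to(i,j-1)\to(i,j)\to(i-1,j)\to(i-1,j-1).$$
This number would be zero if one coordinate of $\sigma$ were constant on the cycle. Observation 3.2(3) completes the proof. ∎

**Speed up.** It remains to evaluate $\rho$ without following the walk step by step. This is where the parallel cuts enter.

**Lemma 3.4.** *For $|i-j|\le M$, the number $\rho(i,j)$ can be computed in time $O(n^2\log^3n)$.*

*Proof.* For $j<i$, Observation 3.2(1) gives $\rho(i,j)=\rho(i,j+M)-\rho(i,i+M)$. So assume $i\le j\le i+M$.

Let $s=s_i$, and use the coordinates $x=h_s$, $y$, and $z=u_{s+\pi/2}$. Let $Q_1,\dots,Q_4$ be the sets of input points in the four open quadrants, numbered as in Lemma 2.3. Each has $2k+1$ points; $Q_1,Q_2$ are red and $Q_3,Q_4$ are blue. We use the functions $m_1,\dots,m_4,U,V,\beta,W$ from that lemma and its proof.

For $s<t<s+\pi$, the function $h_t$ is a positive multiple of $z+ax+by-c$, where $a=\cot(t-s)$ and $b,c$ are some numbers. At this $(a,b)$,
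$$X(s,t)=1\iff m_1>c\ \text{ or }\ m_2<c,$$
$$X(s,t)=-1\iff m_1<c\ \text{ or }\ m_2>c.$$
The same holds for $Y$, with $m_4,m_3$ in place of $m_1,m_2$.

Suppose $X=Y=1$. Then $m_1\ge c\ge m_2$ and $m_4\ge c\ge m_3$, and not all of these are equalities. So $U(a,b)$ and $V(a,b)$ are nonnegative and not both zero. It follows that $b\ge\beta(a)$ and $W(a)\ge V(a,b)\ge0$, with at least one of the last two inequalities strict. Thus $W(a)>0$. Symmetrically, $X=Y=-1$ implies $W(a)<0$.

Call an index $l\in[i,i+M]$ *early* if $s_l=s$, or if $s<s_l<s+\pi$ and $W(\cot(s_l-s))>0$. Since $W$ increases and the cotangent decreases, the early indices form an interval $[i,J]$ with $J<i+M$. We find $J$ by binary search. Each of its $O(\log n)$ steps computes one angle $s_l$ and one value $\beta(a)$, and the latter is a cut of the separated sets $Q_1,Q_3$.

We have shown that $\sigma(i,\cdot)$ avoids $(-1,-1)$ on $[i,J]$ and avoids $(1,1)$ on $[J+1,i+M]$. If a walk avoids one of the four vectors, its endpoints determine its net rotation. So $\rho(i,j)$ can be read off from the three values $\sigma(i,J)$, $\sigma(i,J+1)$, and $\sigma(i,j)$, which we compute directly. ∎

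**Running time.** By Lemmas 3.3 and 3.4, we find $i,j$ in time $O(n^2\log^4n)$. The planes $H_1$, $h_{\theta_i}=0$, and $h_{\theta_j}=0$ leave at most $k\le n/8$ points in each open octant. This proves Theorem 1.2. ∎

## References

1. B. Aronov, A. Basit, I. Ramesh, G. Tasinato, and U. Wagner. Eight-partitioning points in 3D, and efficiently too. *Discrete Comput. Geom.* 75 (2026), 1331–1355. arXiv:2403.02627.
2. D. Avis. Non-partitionable point sets. *Inform. Process. Lett.* 19 (1984), 125–129.
3. I. Bárány, A. Hubard, and J. Jerónimo. Slicing convex sets and measures by a hyperplane. *Discrete Comput. Geom.* 39 (2008), 67–75.
4. R. Cole, J. S. Salowe, W. L. Steiger, and E. Szemerédi. An optimal-time algorithm for slope selection. *SIAM J. Comput.* 18 (1989), 792–810.
5. R. Courant and H. Robbins. *What Is Mathematics?* Oxford University Press, 1941.
6. B. Grünbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.* 10 (1960), 1257–1261.
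7. H. Hadwiger. Simultane Vierteilung zweier Körper. *Arch. Math.* 17 (1966), 274–278.
8. N. Megiddo. Partitioning with two lines in the plane. *J. Algorithms* 6 (1985), 430–433.
9. O. R. Musin. The Bernoulli problem for orthogonal partitions of a simplex. arXiv:2611.39014, 2026.
10. P. Soberón. Four hyperplanes do not always equipartition a mass in $\mathbb R^4$. arXiv:2608.23312, 2026.
11. G. Tóth. Point sets with many $k$-sets. *Discrete Comput. Geom.* 26 (2001), 187–194.
12. F. F. Yao, D. P. Dobkin, H. Edelsbrunner, and M. S. Paterson. Partitioning space for range queries. *SIAM J. Comput.* 18 (1989), 371–384.

## A Limit arguments

**Lemma A.1.** *If Theorem 1.1 holds for everywhere positive densities, then it holds for all mass distributions and finite point sets.*

*Proof.* Let $\nu$ be the given mass distribution, or the counting measure of the point set, normalized to total mass $1$. Let $Z$ have law $\nu$, and let $G$ be an independent standard Gaussian vector. The law $\mu_j$ of $Z+G/j$ has a positive density, so it has an eight-partition as in the theorem.

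Some fixed ball carries more than half of every $\mu_j$, and all the planes meet this ball. Along a subsequence they therefore converge to oriented planes $H_1,H_2,H_3$, with $H_1$ and $H_2$ parallel to $v$.

If $Z$ lies in an open orthant of $r$ of the limit planes, then $Z+G/j$ lies in the corresponding orthant of the approximating planes for all large $j$. By Fatou's lemma, that limit orthant has $\nu$-measure at most $2^{-r}$. In particular, $(H_1,H_2,H_3)$ is an eight-partition.

If $\nu$ is a mass distribution, equality holds throughout. Then all four quadrants of $(H_1,H_2)$ are nonempty, so $H_1\cap H_2$ is a line parallel to $v$.

For a point set, $H_1$ and $H_2$ might be parallel or equal. Since both bisect, no point then lies strictly between them. Each of the two outer open half-spaces holds at most a quarter of the points. Observation 2.2 gives a plane $H$, parallel to $v$ and not parallel to $H_1$, that bisects both outer sets. (To make a set odd, delete a point, or add one if it is empty; a bisector of the new set also bisects the old one.) Then $(H_1,H,H_2)$ is an eight-partition whose first two planes meet in a line parallel to $v$.

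In every case, reversing the second plane if necessary gives this line the oriented direction $v$. ∎
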